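\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Commuting operator correlations and random games]{The volume of the set of commuting operator correlations and the bias of a random game}
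\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fix a Bell scenario with two players, $t$ questions and $k$ answers. We determine the volume radius of the set of commuting operator correlations, relative to the no-signalling polytope, up to universal constants and for all $t$ and $k$. It is of order $\min(1,\sqrt{k/t})$, whereas for classical correlations it is at most of order $\sqrt{\log k/t}$.

For a game whose winning condition is drawn uniformly at random, we show that the commuting operator bias is also of order $\min(1,\sqrt{k/t})$, and that it tends to $1$ when $k/t\to\infty$. If moreover $\log k=o(t)$, then almost every game is won with probability $1-o(1)$ using commuting operators, and only with probability $1/2+o(1)$ classically.
\end{abstract}

\maketitle

\section{Introduction}

We compare the sizes of the sets of classical, quantum and no-signalling correlations between two players. Our main concern is their dependence on the number of answers.

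Take integers $t\geq 1$ and $k\geq 2$, and put $I=[t]\times[k]$ and $n=tk$. A correlation is a matrix $p=(p_{ij})_{i,j\in I}$, whose entry at $i=(x,a)$, $j=(y,b)$ is the probability that the players answer $a$ and $b$ to the questions $x$ and $y$. It is no-signalling if the distribution of $a$ does not depend on $y$, and that of $b$ does not depend on $x$. It is classical if it is an average of correlations in which $a$ is a function of $x$ and $b$ is a function of $y$. It is a commuting operator correlation if
\[
p_{ij}=\langle E_iF_j\psi,\psi\rangle,
\]
where $\psi$ is a unit vector in a Hilbert space, and $E_i,F_j$ are positive operators with $E_iF_j=F_jE_i$ and $\sum_aE_{x,a}=\sum_bF_{y,b}=1$. This defines compact convex sets $\cC_{loc}\subset\cC_{qc}\subset\cC_{ns}$ of the same dimension $D=t^2(k-1)^2+2t(k-1)$. For a real matrix $W$ indexed by $I\times I$ we put
\[
\beta_{qc}(W)=\max_{p\in\cC_{qc}}\frac1{t^2}\sum_{i,j}W_{ij}p_{ij},
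\]
and we define $\beta_{loc}(W)$ in the same way. A matrix of signs $W$ describes a game: the questions are independent and uniform, and the players win when $W_{ij}=1$. The number $\beta$ is then the bias of the game, and the best winning probability is $(1+\beta)/2$.

Our subject is the following problem.

\begin{question}\label{Que}
What is the order of $(\vol\,\cC_{qc}/\vol\,\cC_{ns})^{1/D}$, and what is the order of $\beta_{qc}(W)$ for a uniformly random game $W$? Do they stay within a constant factor of their classical counterparts?
\end{question}

Both quantities measure whether a large quantum advantage is typical or requires a special design. Volumes were considered by Cabello \cite{Cab} for $t=k=2$. Lin, V\'ertesi and Liang \cite{LVL} estimated them numerically in a number of small scenarios, and observed that the relative volume of the quantum set decreases with $t$ and increases with $k$.

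Random games were introduced by Ambainis et al.\ \cite{Amb}. They proved that the quantum bias of a random XOR game is $(2+o(1))/\sqrt t$, which is between $1.2$ and $1.6$ times its classical bias. They raised the case of other classes of games, and pointed out the lack of methods to treat it. See \cite{GLPV} for related results with two answers, and \cite{Pal} for a survey. With many answers, Junge and Palazuelos \cite{JP} obtained a ratio of order $\sqrt t/\log t$ for $k$ close to $t$, using finite dimensional strategies; see also \cite{Reg}, \cite{BRSW}. Their matrix $W$ is random, but its entries are not independent: it is built together with the strategy.

We answer Question \ref{Que} for all $t$ and $k$. By Theorems \ref{thm=games} and \ref{thm=volume}, both quantities are of order
\[
\min\big(1,\sqrt{k/t}\big),
\]
while the classical ones are $O(\sqrt{\log k/t})$. For $k\leq t$, almost every game therefore has a ratio of biases of order at least $\sqrt{k/\log k}$. For $k\geq t$, the commuting operator correlations have the volume radius of the whole no-signalling polytope, up to a constant. We also prove that $\beta_{qc}(W)\geq1-O(\sqrt{t/k})$ for almost every $W$. All the lower bounds come from a deterministic statement, Theorem \ref{thm=realization}.

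These results concern the commuting operator model. Let $\cC_{qa}$ be the closure of the set of correlations realized in finite dimension. It is in general smaller than $\cC_{qc}$ by \cite{MIP} (see \cite{GYZ} for an explicit example), and we do not settle the analogue of Question \ref{Que} for $\cC_{qa}$. We come back to this in Remark \ref{rem=finite}.

Let us describe where the difficulty lies. The upper bounds only use the vectors $E_i\psi$ and $F_j\psi$. For XOR games, Tsirelson's theorem \cite{Tsi} turns any such vectors back into operators. For large $k$ there is no such procedure, because an operator of mean $1/k$ has little room to fluctuate if it is to remain positive.

We build positivity in from the start, by looking for operators $P_i=b_ib_i^*$ and $Q_j=c_jc_j^*$ in a tracial von Neumann algebra. The trace of $P_iQ_j$ is then a moment of order four in the entries of $b_i$ and $c_j$. The main point is that the alternating fourth moments of two semicircular systems can be chosen at will, provided that the two matrices obtained by cutting the $4$-cycle into halves are contractions. In our application the first cut asks that the entries of $k^2p-1$ are bounded by $1$, and the second one bounds the operator norm of this matrix. A random matrix satisfies both conditions at the scale we need.

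This statement on fourth moments is Theorem \ref{thm=moments}. We obtain it from Popescu's Poisson transform \cite{Pop} and Shlyakhtenko's operator-valued semicircular systems \cite{Shl}. It is closely related to the twisted Gaussian variables of Bo\.zejko and Speicher \cite{BS}, see Remark \ref{rem=BS}. Only its statement is used in the other sections, which require no free probability.

The paper is arranged as follows. Section \ref{Sect=upper} contains the upper bounds, and Section \ref{Sect=prelim} the notation and the classical estimates that we use. In Section \ref{Sect=realization} we construct the strategies. Section \ref{Sect=random} answers Question \ref{Que}. Theorem \ref{thm=moments} is stated and proved in the final Section \ref{Sect=semicircular}.

\section{Bounding the bias from above}\label{Sect=upper}

The following estimates are obtained as in the case of XOR games \cite{Amb}. The content of this paper is that the first one is essentially attained by a random matrix, until it exceeds the trivial bound $1$. We write $\|W\|$ for the operator norm.

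\begin{prop}\label{prop=upper}
Every real matrix $W$ indexed by $I\times I$ satisfies $\beta_{qc}(W)\leq\|W\|/t$.

If the entries of $W$ are independent uniform signs, or independent standard Gaussian variables, then $\E\,\beta_{loc}(W)\leq2\sqrt{\log k/t}$, and $\beta_{loc}(W)\leq3\sqrt{\log k/t}$ with probability at least $1-k^{-2t}$.
\end{prop}
\begin{proof}
Since $E_i^2\leq E_i$ we have $\sum_i\|E_i\psi\|^2\leq t$, and likewise $\sum_j\|F_j\psi\|^2\leq t$. Hence
\[
\sum_{i,j}W_{ij}\langle F_j\psi,E_i\psi\rangle\leq t\|W\|.
\]

The number $t^2\beta_{loc}(W)$ is the maximum of $k^{2t}$ variables $X$, each of which is the sum of $t^2$ distinct entries of $W$. They satisfy $\E e^{\lambda X}\leq e^{\lambda^2t^2/2}$ for all $\lambda$. By Jensen's inequality the expected maximum is at most
\[
\inf_{\lambda>0}\Big(\frac{2t\log k}{\lambda}+\frac{\lambda t^2}{2}\Big)=2t\sqrt{t\log k}.
\]
Each $X$ exceeds $3t\sqrt{t\log k}$ with probability at most $k^{-9t/2}$, and we conclude by a union bound.
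\end{proof}

\section{Preliminaries}\label{Sect=prelim}

\subsection{Notation}
We write $A\lesssim B$ if $A\leq CB$ for a universal constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The space $\R^{I\times I}$ carries the inner product $\langle W,T\rangle=\sum W_{ij}T_{ij}$. The volume of a convex set is taken in its affine hull, unless a dimension is indicated.

Let $Z\subset\R^I$ be the space of functions $f$ such that $\sum_af(x,a)=0$ for every $x$, and let $\pi$ be the orthogonal projection onto $Z$. The orthogonal projection of $\R^{I\times I}$ onto $\cZ=Z\otimes Z$ is $T\mapsto\pi T\pi$. We put
\[
d=\dim\cZ=t^2(k-1)^2\geq n^2/4.
\]

\subsection{Tracial strategies}\label{subsect=tracial}
Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $E_i,F_j\in\cM$ be positive, with $\sum_aE_{x,a}=\sum_bF_{y,b}=1$. Then $(\tau(E_iF_j))_{i,j}$ belongs to $\cC_{qc}$. To see this, let $E_i$ act on $L^2(\cM,\tau)$ by left multiplication and $F_j$ by right multiplication, and take $\psi=1$.

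\subsection{Random matrices}\label{subsect=matrices}
An $n\times n$ matrix $G$ with independent standard Gaussian entries satisfies $\E\|G\|\leq2\sqrt n$, see \cite{AS}. By the contraction principle \cite[Section 4.2]{LT}, an $n\times n$ matrix $W$ with independent symmetric entries in $[-1,1]$ therefore satisfies
\begin{equation}\label{eq=norm}
\E\|W\|\leq\sqrt{\pi/2}\;\E\|G\|\leq3\sqrt n.
\end{equation}
For independent uniform signs, $\|W\|/\sqrt n$ tends to $2$ in probability \cite{Gem}.

\subsection{Volumes}
We need five classical inequalities.

\begin{prop}\label{prop=volumes}
Let $Y$ be a subspace of $\R^N$ of dimension $d$, with $0<d<N$.
\begin{enumerate}[(i)]
\item\label{item=Vaaler} {\rm (Vaaler \cite{Vaa})} We have $\vol_d([-1,1]^N\cap Y)\geq2^d$.
\item\label{item=Ball} {\rm (Ball \cite{Bal})} The section of $[-\varepsilon,\varepsilon]^N$ by any translate of $Y^\perp$ has $(N-d)$-dimensional volume at most $2^{d/2}(2\varepsilon)^{N-d}$.
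\item\label{item=MP} {\rm (Meyer--Pajor \cite{MP})} The section of the unit ball of $\ell^1_N$ by $Y$ has volume at most $2^d/d!\leq(2e/d)^d$.
\item\label{item=Urysohn} {\rm (Urysohn, see \cite{AS})} If $\cK\subset Y$ is compact and convex, and $G$ is a standard Gaussian vector in $\R^N$, then $\vol_d(\cK)^{1/d}\lesssim d^{-1}\,\E\max_{T\in\cK}\langle G,T\rangle$.
\item\label{item=RS} {\rm (Spingarn \cite{Spi}, Rogers--Shephard \cite{RS})} If $\cK\subset\R^N$ is a convex body with centroid $0$, and $\cK'$ is its orthogonal projection onto $Y^\perp$, then
\[
\vol(\cK)\leq\vol(\cK\cap Y)\,\vol(\cK')\leq\binom Nd\vol(\cK).
\]
\end{enumerate}
\end{prop}

In (\ref{item=Ball}), the case of a translate follows from that of $Y^\perp$ by the Brunn--Minkowski inequality.

\section{Realization}\label{Sect=realization}

In this section we show that bounded perturbations of the uniform correlation, with small operator norm, are nearly realized by commuting operators. We first ignore the requirement that the operators add up to $1$.

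Let $(\cM,\tau)$ be as in Subsection \ref{subsect=tracial}, and fix an integer $m\geq1$. We denote by $\tr$ the normalized trace on $M_{2m}(\cM)$. For a matrix $X$ over $\cM$ of any size, we put
\[
|X|_2^2=\frac1{2m}\sum_{u,v}\tau(X_{uv}^*X_{uv}).
\]
Then $|X^*|_2=|X|_2$ and $|XY|_2\leq\|X\|\,|Y|_2$. If $b,c$ are columns of height $2m$, then $\tr(bb^*cc^*)=|b^*c|_2^2$.

\begin{lemma}\label{lem=columns}
Let $m\leq k$, and let $T\in[-1,1]^{I\times I}$ satisfy $\|T\|\leq m$. There exist $(\cM,\tau)$ and columns $b_i,c_j\in M_{2m,1}(\cM)$ such that $P_i=b_ib_i^*$ and $Q_j=c_jc_j^*$ satisfy
\begin{equation}\label{eq=PQ}
\tr(P_i)=\tr(Q_j)=1,\qquad\tr(P_iQ_j)=1+T_{ij}.
\end{equation}
Moreover, if $S$ is any of the averages $S_x=\frac1k\sum_aP_{x,a}$ or $S'_y=\frac1k\sum_bQ_{y,b}$, then
\begin{equation}\label{eq=S}
\|S\|\leq8,\qquad|S-1|_2^2=2m/k.
\end{equation}
\end{lemma}
\begin{proof}
We apply Theorem \ref{thm=moments} with four copies of $I\times[m]$ as index sets, and with
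\[
\Theta\big((i,\alpha),(j,\alpha'),(j',\gamma),(i',\gamma')\big)=\frac{T_{ij}}m\,\delta_{ii'}\delta_{jj'}\delta_{\alpha\alpha'}\delta_{\gamma\gamma'}.
\]
The matrix $\Theta_{12|34}$ is the direct sum, over the pairs $(i,j)$, of $T_{ij}$ times the rank one projection $(m^{-1}\delta_{\alpha\alpha'}\delta_{\gamma\gamma'})$. Its norm is $\max|T_{ij}|\leq1$. In $\Theta_{23|41}$, the rows with $j\neq j'$ and the columns with $i\neq i'$ vanish. What remains is the direct sum of $m^2$ copies of the transpose of $T/m$, so its norm is $\|T\|/m\leq1$. The theorem thus provides four families, which we denote by $g^1_{i\alpha}$, $g^2_{j\alpha}$, $g^3_{j\gamma}$, $g^4_{i\gamma}$.

Let $b_i$ be the column with entries $g^1_{i1},\dots,g^1_{im},g^4_{i1},\dots,g^4_{im}$, and let $c_j$ be the column with entries $g^2_{j1},\dots,g^2_{jm},g^3_{j1},\dots,g^3_{jm}$. Every entry has variance $1$, so $\tr(P_i)=\tr(Q_j)=1$. Next, $b_i^*c_j=z+z'$ with
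\[
z=\sum_\alpha g^1_{i\alpha}g^2_{j\alpha},\qquad z'=\sum_\gamma g^4_{i\gamma}g^3_{j\gamma}.
\]
By (\ref{item=mixed}) in Theorem \ref{thm=moments} and the trace property, $\tau(zz^*)=\tau(z'z'^*)=m$. By (\ref{item=crossing}),
\[
\tau(zz'^*)=\sum_{\alpha,\gamma}\tau(g^1_{i\alpha}g^2_{j\alpha}g^3_{j\gamma}g^4_{i\gamma})=mT_{ij}.
\]
Hence $|b_i^*c_j|_2^2=1+T_{ij}$, which proves \eqref{eq=PQ}.

In the same way $b_i^*b_{i'}=w+w'$, with $w=\sum_\alpha g^1_{i\alpha}g^1_{i'\alpha}$ and $w'=\sum_\gamma g^4_{i\gamma}g^4_{i'\gamma}$. By (\ref{item=pure}) and (\ref{item=mixed}),
\[
\tau(ww^*)=\tau(w'w'^*)=m+m^2\delta_{ii'},\qquad\tau(ww'^*)=m^2\delta_{ii'}.
\]
So $\tr(P_iP_{i'})=1+2m\delta_{ii'}$. This gives $\tr(S_x^2)=1+2m/k$, and $|S_x-1|_2^2=2m/k$ because $\tr(S_x)=1$.

Finally $S_x=B_xB_x^*$, where $B_x$ is the $2m\times k$ matrix with columns $k^{-1/2}b_{x,a}$. By (\ref{item=norm}), applied with matrix units as coefficients, its upper and lower halves each have norm at most $(\sqrt m+\sqrt k)/\sqrt k\leq2$. Therefore $\|S_x\|=\|B_x^*B_x\|\leq8$. The proof for $S'_y$ is identical.
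\end{proof}

\begin{thm}\label{thm=realization}
Let $1\leq m\leq k$ be an integer, and let $T\in[-1,1]^{I\times I}$ satisfy $\|T\|\leq m$.
\begin{enumerate}[(i)]
\item\label{item=exact} The matrix with entries $k^{-2}\big(1+\frac1{64}(\pi T\pi)_{ij}\big)$ belongs to $\cC_{qc}$.
\item\label{item=approx} There is $p\in\cC_{qc}$ such that, for all questions $x,y$,
\[
\sum_{a,b}\Big(\sqrt{p_{(x,a),(y,b)}}-\frac1k\sqrt{1+T_{(x,a),(y,b)}}\Big)^2\leq55\,\frac mk.
\]
\end{enumerate}
\end{thm}
\begin{proof}
We keep the notation of Lemma \ref{lem=columns}, and we use Subsection \ref{subsect=tracial} in the algebra $M_{2m}(\cM)$.

(\ref{item=exact}) Put
\[
E_{x,a}=\frac1k\Big(1+\frac{P_{x,a}-S_x}8\Big),\qquad F_{y,b}=\frac1k\Big(1+\frac{Q_{y,b}-S'_y}8\Big).
\]
These operators are positive by \eqref{eq=S}, and $\sum_aE_{x,a}=\sum_bF_{y,b}=1$. By \eqref{eq=PQ}, the differences $P_{x,a}-S_x$ and $Q_{y,b}-S'_y$ have trace zero. Since $\pi$ subtracts the average over the answers, the trace of their product is the corresponding entry of $\pi T\pi$. So $\tr(E_iF_j)$ has the required value.

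(\ref{item=approx}) Take the polar decomposition $B_x=S_x^{1/2}U_x$. Here $U_x$ is a partial isometry in $M_{2m,k}(\cM)$, and $e_x=1-U_xU_x^*$ is the projection onto the kernel of $S_x$. We have $e_x\leq(S_x-1)^2$, and $|\sqrt s-1|\leq|s-1|$ for $s\geq0$. So \eqref{eq=S} gives
\begin{equation}\label{eq=polar}
\tr(e_x)\leq2m/k,\qquad|B_x-U_x|_2=|(S_x^{1/2}-1)U_x|_2\leq\sqrt{2m/k}.
\end{equation}
Let $u_{x,a}$ be the columns of $U_x$, and put $E_{x,a}=u_{x,a}u_{x,a}^*+e_x/k$. These operators are positive, and their sum over $a$ is $1$. Define $B'_y$, $U'_y$, $e'_y$, $u'_{y,b}$ and $F_{y,b}$ in the same way from the columns $c_{y,b}$, and let $p_{ij}=\tr(E_iF_j)$.

We now fix $x,y$ and drop them from the notation. Put $q_{ab}=|u_a^*u'_b|_2^2$. The trace of a product of two positive operators is non-negative, so $q_{ab}\leq p_{ab}$. Hence
\[
\sum_{a,b}(\sqrt{p_{ab}}-\sqrt{q_{ab}})^2\leq\sum_{a,b}(p_{ab}-q_{ab})=1-\tr\big((1-e)(1-e')\big)\leq\frac{4m}k.
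\]
The $(a,b)$ entries of $U^*U'$ and of $B^*B'$ have norms $\sqrt{q_{ab}}$ and $k^{-1}\sqrt{1+T_{ab}}$ for $|\cdot|_2$. By the triangle inequality and \eqref{eq=polar},
\begin{align*}
\Big(\sum_{a,b}\big(\sqrt{q_{ab}}-k^{-1}\sqrt{1+T_{ab}}\big)^2\Big)^{1/2}&\leq|U^*U'-B^*B'|_2\\
&\leq|U-B|_2\|U'\|+\|B\|\,|U'-B'|_2\\
&\leq(1+\sqrt8)\sqrt{2m/k}.
\end{align*}
The sum in the statement is therefore at most $(6+\sqrt2)^2m/k\leq55m/k$.
\end{proof}

In terms of games this reads as follows.

\begin{corollary}\label{cor=games}
Let $W\in\{-1,1\}^{I\times I}$. Then
\begin{equation}\label{eq=small_bias}
\beta_{qc}(W)\geq\frac1{n^2}\sum_{i,j}W_{ij}+\frac1{64}\min\Big(1,\frac k{\|W\|}\Big)\frac{\langle W,\pi W\pi\rangle}{n^2},
\end{equation}
\begin{equation}\label{eq=large_bias}
\beta_{qc}(W)\geq1-110\,\frac{\lceil\|W\|\rceil}k.
\end{equation}
\end{corollary}
\begin{proof}
For \eqref{eq=small_bias}, use (\ref{item=exact}) with $m=k$ and $T=\min(1,k/\|W\|)W$. For \eqref{eq=large_bias} we may assume that $m=\lceil\|W\|\rceil\leq k$, since $\beta_{qc}(W)\geq-1$. We use (\ref{item=approx}) with $T=W$. As $1+T_{ij}$ vanishes on the losing pairs, the players lose with probability at most $55m/k$.
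\end{proof}

\section{Random games and volumes}\label{Sect=random}

We can now answer both parts of Question \ref{Que}. Throughout this section we put
\[
\rho=\min\big(1,\sqrt{k/t}\big).
\]

\begin{thm}\label{thm=games}
Let $W$ be uniformly distributed in $\{-1,1\}^{I\times I}$. With probability tending to $1$ as $tk\to\infty$, we have
\[
\frac{\rho}{1000}\leq\beta_{qc}(W)\leq3\rho,\qquad\beta_{qc}(W)\geq1-330\sqrt{\frac tk},\qquad\beta_{loc}(W)\leq3\sqrt{\frac{\log k}t}.
\]
\end{thm}
\begin{proof}
The sum $\sum W_{ij}$ has mean $0$ and variance $n^2$. The variable $\langle W,\pi W\pi\rangle$ is the quadratic form of a projection of rank $d$, evaluated at a vector of independent signs. So it has mean $d\geq n^2/4$ and variance at most $2d\leq2n^2$. By Chebyshev's inequality and Subsection \ref{subsect=matrices}, with probability tending to $1$,
\[
\Big|\sum_{i,j}W_{ij}\Big|\leq n^{5/4},\qquad\langle W,\pi W\pi\rangle\geq\frac{n^2}5,\qquad\lceil\|W\|\rceil\leq3\sqrt{tk}.
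\]
On this event \eqref{eq=small_bias} gives $\beta_{qc}(W)\geq\rho/960-n^{-3/4}$. This is at least $\rho/1000$ for large $n$, because $\rho\geq n^{-1/2}$. The second lower bound is \eqref{eq=large_bias}. The upper bounds follow from Proposition \ref{prop=upper} and from $\beta_{qc}(W)\leq1$.
\end{proof}

\begin{rem}
The estimate \eqref{eq=large_bias} also applies to explicit games. Take a prime $q>2$ with $n\leq q\leq2n$, and identify $I$ with a subset of $\mathbb F_q$. Let the players win when $i-j$ is a square. The evaluation of Gauss sums gives $\|W\|\leq\sqrt q+1$, so that $\beta_{qc}(W)\geq1-330\sqrt{t/k}$.
\end{rem}

\begin{thm}\label{thm=volume}
For all $t\geq1$ and $k\geq2$,
\[
\Big(\frac{\vol\,\cC_{qc}}{\vol\,\cC_{ns}}\Big)^{1/D}\asymp\min\Big(1,\sqrt{\frac kt}\Big),\qquad
\Big(\frac{\vol\,\cC_{loc}}{\vol\,\cC_{ns}}\Big)^{1/D}\lesssim\sqrt{\frac{\log k}t}.
\]
\end{thm}
\begin{proof}
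Write $p_{ij}=k^{-2}(1+T_{ij})$, and let $\cK_{loc}\subset\cK_{qc}\subset\cK_{ns}$ be the corresponding sets of matrices $T$. We first estimate the numbers
\[
v_\bullet=\vol_d(\cK_\bullet\cap\cZ)^{1/d},\qquad\bullet\in\{loc,qc,ns\},
\]
which account for the correlations with uniform marginals.

The set $\cK_{ns}\cap\cZ$ consists of the $T\in\cZ$ with all entries at least $-1$. It contains $[-1,1]^{I\times I}\cap\cZ$. Its elements satisfy $\sum|T_{ij}|\leq2n^2$, as their entries add up to zero. By (\ref{item=Vaaler}) and (\ref{item=MP}) in Proposition \ref{prop=volumes}, we get $2\leq v_{ns}\leq16e$.

Let $G$ be a standard Gaussian matrix. We have $\langle G,T\rangle=k^2\langle G,p\rangle-\sum G_{ij}$, and the last sum has mean zero. So (\ref{item=Urysohn}) gives $v_\bullet\lesssim d^{-1}n^2\,\E\beta_\bullet(G)$. By Proposition \ref{prop=upper}, and since $v_\bullet\leq v_{ns}$,
\[
v_{qc}\lesssim\rho,\qquad v_{loc}\lesssim\min\big(1,\sqrt{\log k/t}\big).
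\]

For the lower bound put $\varepsilon=\rho/6$, and let $\Sigma$ be the set of $T\in[-\varepsilon,\varepsilon]^{I\times I}$ with $\|T\|\leq k$. By \eqref{eq=norm}, the average of $\|T\|$ over this cube is at most $3\varepsilon\sqrt n\leq k/2$. Hence $\vol(\Sigma)\geq\frac12(2\varepsilon)^{n^2}$. By Fubini's theorem and (\ref{item=Ball}), the projection of $\Sigma$ onto $\cZ$ has volume at least
\[
\tfrac12(2\varepsilon)^d2^{-d/2}\geq(\varepsilon/\sqrt2)^d.
\]
Theorem \ref{thm=realization} (\ref{item=exact}), with $m=k$, says that $\cK_{qc}\cap\cZ$ contains $1/64$ times this projection. Thus $v_{qc}\asymp\rho$.

It remains to let the marginals vary. The no-signalling conditions mean that $T$ lies in the $D$-dimensional space
\[
\cL=\cZ\oplus(Z\otimes\one)\oplus(\one\otimes Z),
\]
and the last two components of $T$ record the marginals. The product correlations correspond to $T=f\otimes g+f\otimes\one+\one\otimes g$, for $f,g\in Z$ with $f,g\geq-1$. They are classical, their affine hull is $\cL$, and they realize all possible marginals. So the three sets $\cK_\bullet$ are convex bodies in $\cL$, with the same projection onto $\cL\ominus\cZ$. They are invariant under relabelling the answers, separately for each player and each question. The only vector of $\cL$ fixed by all relabellings is $0$, which is therefore their centroid. Applying (\ref{item=RS}) in $\cL$, with $\binom Dd\leq2^D$, we find
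\[
\Big(\frac{\vol\,\cC_\bullet}{\vol\,\cC_{ns}}\Big)^{1/D}\asymp\Big(\frac{v_\bullet}{v_{ns}}\Big)^{d/D}.
\]
Finally $1-d/D\leq2/t$. For $(2t)^{-1/2}\leq r\leq1$ this gives $r\leq r^{d/D}\leq(2t)^{1/t}r\leq2r$. We use this with $r=\rho$ and with $r=\min(1,\sqrt{\log k/t})$.
\end{proof}

\begin{rem}\label{rem=finite}
By a theorem of Ozawa \cite{Oza}, the elements of $\cC_{qc}$ are limits of finite dimensional models in which the commutators $[E_i,F_j]$ tend to zero in norm. Our lower bounds therefore hold for such models. They would hold for $\cC_{qa}$ if the algebras of Theorem \ref{thm=moments} were Connes embeddable, which we do not know. If instead the finite dimensional bias of a random game with $k=t$ tends to zero, then Theorem \ref{thm=games} shows that almost every such game separates $\cC_{qa}$ from $\cC_{qc}$.
\end{rem}

\section{Semicircular systems}\label{Sect=semicircular}

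We now prove the result on fourth moments that was used in Lemma \ref{lem=columns}. It does not depend on the previous sections.

Let $J_1,\dots,J_4$ be disjoint finite sets, and let $\Theta:J_1\times J_2\times J_3\times J_4\to\R$. We write $\Theta_{12|34}$ for $\Theta$ seen as a matrix with rows indexed by $J_1\times J_2$ and columns indexed by $J_3\times J_4$. Similarly, $\Theta_{23|41}$ has rows indexed by $J_2\times J_3$ and columns indexed by $J_4\times J_1$. We put $H=J_1\cup J_3$ and $V=J_2\cup J_4$.

\begin{thm}\label{thm=moments}
Assume that $\|\Theta_{12|34}\|\leq1$ and $\|\Theta_{23|41}\|\leq1$. There exist a von Neumann algebra $\cM$ with a faithful normal tracial state $\tau$, and self-adjoint elements $(g_\nu)_{\nu\in H\cup V}$ of $\cM$, with the following properties.
\begin{enumerate}[(i)]
\item\label{item=norm} If $\nu$ runs over $H$, or if $\nu$ runs over $V$, then for all rectangular matrices $a_\nu$ of a common size,
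\[
\Big\|\sum_\nu a_\nu\otimes g_\nu\Big\|\leq\Big\|\sum_\nu a_\nu^*a_\nu\Big\|^{1/2}+\Big\|\sum_\nu a_\nu a_\nu^*\Big\|^{1/2}.
\]
\item\label{item=pure} If $\kappa,\lambda,\mu,\nu$ all belong to $H$, or all belong to $V$, then $\tau(g_\mu g_\nu)=\delta_{\mu\nu}$ and $\tau(g_\kappa g_\lambda g_\mu g_\nu)=\delta_{\kappa\lambda}\delta_{\mu\nu}+\delta_{\kappa\nu}\delta_{\lambda\mu}$.
\item\label{item=mixed} If $h,h'\in H$ and $v,v'\in V$, then $\tau(g_hg_{h'}g_vg_{v'})=\delta_{hh'}\delta_{vv'}$.
\item\label{item=crossing} If $j_r\in J_r$ for $r=1,\dots,4$, then $\tau(g_{j_1}g_{j_2}g_{j_3}g_{j_4})=\Theta(j_1,j_2,j_3,j_4)$.
\end{enumerate}
\end{thm}

The assumption is also necessary. Indeed, by (\ref{item=mixed}) and (\ref{item=crossing}), each of the two matrices consists of the inner products between two orthonormal families of $L^2(\cM,\tau)$.

We recall the construction of operator-valued semicircular systems on a Fock module, in the form that we need \cite[Section 2]{Shl}.

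\begin{prop}\label{prop=Shl}
Let $A$ be a unital $C^*$-algebra, and let $\eta=(\eta_{vv'}):A\to M_V(A)$ be completely positive. There exist a $C^*$-algebra containing $A$ unitally, a conditional expectation $\cE$ from it onto $A$, and elements $\ell_v$ of it such that $\ell_v^*a\ell_{v'}=\eta_{vv'}(a)$ for $a\in A$, and such that $g_v=\ell_v+\ell_v^*$ have the following property. If $z=a_0g_{v_1}a_1\cdots g_{v_N}a_N$ with $a_r\in A$, and if $z_r^-$ and $z_r^+$ denote the parts of this word to the left and to the right of $g_{v_r}$, then
\begin{equation}\label{eq=recursion}
\cE(g_vz)=\sum_{r=1}^N\eta_{vv_r}\big(\cE(z_r^-)\big)\cE(z_r^+),\qquad
\cE(zg_v)=\sum_{r=1}^N\cE(z_r^-)\,\eta_{v_rv}\big(\cE(z_r^+)\big).
\end{equation}
\end{prop}

\begin{rem}\label{rem=BS}
One can also view $\Theta$ as an operator on $(\C^H\oplus\C^V)^{\otimes2}$ that exchanges $\C^H\otimes\C^V$ with $\C^V\otimes\C^H$ and vanishes on the two other summands. Such an operator always satisfies the braid relation, both sides of which are zero. It is therefore one of the twists of Bo\.zejko and Speicher \cite{BS}; see also \cite{CL} for the role of crossing symmetry. The proof below does not use that theory.
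\end{rem}

\begin{proof}[Proof of Theorem \ref{thm=moments}]
Let $\cF$ be the full Fock space over $\C^H$. It has an orthonormal basis $(e_u)$ indexed by the words in the alphabet $H$, and creation operators $l_he_u=e_{hu}$. Put $g_h=l_h+l_h^*$, and let $A$ be the unital $C^*$-algebra generated by the $g_h$. The vacuum state $\tau_0$ is a trace on $A$ \cite{VDN}. For a word $h_1\dots h_N$ consider the Wick product
\[
w(h_1\dots h_N)=\sum_{r=0}^Nl_{h_1}\cdots l_{h_r}l_{h_{r+1}}^*\cdots l_{h_N}^*.
\]
We have $g_hw(h_1\dots h_N)=w(hh_1\dots h_N)+\delta_{hh_1}w(h_2\dots h_N)$, so the Wick products span a dense subalgebra of $A$. Moreover $\tau_0(w(u')w(u))$ is $1$ if $u'$ is the reverse of $u$, and $0$ otherwise.

We encode $\Theta$ in a family of real symmetric matrices $\theta_{hh'}\in M_V$. For $j_1\in J_1$ and $j_3\in J_3$, let $\theta_{j_1j_3}=\theta_{j_3j_1}$ have the entry $\Theta(j_1,j_2,j_3,j_4)$ at the positions $(j_2,j_4)$ and $(j_4,j_2)$, and zero entries on $J_2\times J_2$ and $J_4\times J_4$. If $h,h'$ both lie in $J_1$ or both lie in $J_3$, put $\theta_{hh'}=0$. After a reordering of the indices, the block matrix $\theta=(\theta_{hh'})$ is
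\[
\begin{pmatrix}0&\Theta_{12|34}\\ \Theta_{12|34}^*&0\end{pmatrix}\oplus
\begin{pmatrix}0&\Theta_{23|41}\\ \Theta_{23|41}^*&0\end{pmatrix},
\]
so it is a contraction. Define operators on $\C^V\otimes\cF$ by
\[
L_h=\sum_{h'}\theta_{hh'}\otimes l_{h'}.
\]
The row $(L_h)_h$ is the product of the row isometry $(1\otimes l_{h'})_{h'}$ with $\theta\otimes1$. Hence $\sum_hL_hL_h^*\leq1$.

We apply the Poisson transform \cite{Pop} to this row. For $u=h_1\dots h_N$ write $L_u=L_{h_1}\cdots L_{h_N}$, and define $l_u$ in the same way. For $0<s<1$ put $\Delta=(1-s^2\sum_hL_hL_h^*)^{1/2}$ and
\[
K\xi=\sum_us^{|u|}e_u\otimes\Delta L_u^*\xi,\qquad\xi\in\C^V\otimes\cF.
\]
The series for $\|K\xi\|^2$ telescopes, so $K$ is an isometry. Also $(l_h^*\otimes1)K=sKL_h^*$. So $z\mapsto K^*(z\otimes1)K$ is unital and completely positive, and it sends $l_ul_{u'}^*$ to $s^{|u|+|u'|}L_uL_{u'}^*$. The elements $l_ul_{u'}^*$ span a dense subspace of the $C^*$-algebra generated by the $l_h$. Letting $s\to1$, we obtain a unital completely positive map $\eta$ on this $C^*$-algebra with $\eta(l_ul_{u'}^*)=L_uL_{u'}^*$.

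Since the matrices $\theta_{hh'}$ are self-adjoint, we have $L_h^*=\sum_{h'}\theta_{hh'}\otimes l_{h'}^*$. The $N+1$ terms of a Wick product thus receive the same matrix coefficients, and
\begin{equation}\label{eq=eta}
\eta\big(w(h_1\dots h_N)\big)=\sum_{h'_1,\dots,h'_N}\theta_{h_1h'_1}\cdots\theta_{h_Nh'_N}\otimes w(h'_1\dots h'_N).
\end{equation}
In particular $\eta$ maps $A$ into $M_V(A)$. Its entries satisfy
\begin{equation}\label{eq=symmetry}
\tau_0\big(\eta_{vv'}(a)\,b\big)=\tau_0\big(a\,\eta_{v'v}(b)\big),\qquad a,b\in A.
\end{equation}
It is enough to check this on Wick products, and both sides vanish if their lengths differ. For $a=w(h_1\dots h_N)$ and $b=w(h'_N\dots h'_1)$, the two sides are
\[
(\theta_{h_1h'_1}\cdots\theta_{h_Nh'_N})_{vv'}\quad\text{and}\quad(\theta_{h'_Nh_N}\cdots\theta_{h'_1h_1})_{v'v}.
\]
They agree because $\theta_{h'h}$ is the transpose of $\theta_{hh'}$.

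Now take $\cE$ and $(g_v)_{v\in V}$ from Proposition \ref{prop=Shl}, and put $\tau=\tau_0\circ\cE$. For a word $z$ as in that proposition, we have $\tau(az)=\tau(za)$ for $a\in A$, since $\tau_0$ is a trace. Comparing the two sums in \eqref{eq=recursion} term by term with the help of \eqref{eq=symmetry}, we also get $\tau(g_vz)=\tau(zg_v)$. So $\tau$ is a tracial state on the $C^*$-algebra generated by $A$ and the $g_v$. Let $\cM$ be the weak closure of this algebra in the GNS representation of $\tau$. We keep the notation $g_\nu$ for the images, and we verify the four properties.

(\ref{item=norm}) As $\eta$ is unital, $\ell_v^*\ell_{v'}=\delta_{vv'}$. Hence $\|\sum a_v\otimes\ell_v\|^2=\|\sum a_v^*a_v\|$ and $\|\sum a_v\otimes\ell_v^*\|^2=\|\sum a_va_v^*\|$. The same holds for the $l_h$, and the GNS representation does not increase these norms.

(\ref{item=pure}) For indices in $H$ this is a direct computation in $\cF$. For indices in $V$ it follows from \eqref{eq=recursion}, with $\cE(g_v)=0$ and $\eta_{vv'}(1)=\delta_{vv'}$.

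(\ref{item=mixed}) We have $\cE(g_hg_{h'}g_vg_{v'})=g_hg_{h'}\cE(g_vg_{v'})=\delta_{vv'}g_hg_{h'}$.

(\ref{item=crossing}) By \eqref{eq=recursion}, and \eqref{eq=eta} with $N=1$,
\[
\tau(g_{j_1}g_{j_2}g_{j_3}g_{j_4})=\tau_0\big(g_{j_1}\eta_{j_2j_4}(g_{j_3})\big)=(\theta_{j_3j_1})_{j_2j_4}=\Theta(j_1,j_2,j_3,j_4).\qedhere
\]
\end{proof}

\end{document}
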